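\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prb}[Thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\NNN}{\mathbb{N}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\DDD}{\mathbb{D}}
\newcommand{\cC}{\mathfrak{c}}
\newcommand{\mM}{\mathfrak{m}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dd}{\colon}
\newcommand{\df}{\stackrel{\textup{def}}{=}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\card}{\operatorname{card}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Equilateral sets above the continuum]{Equilateral sets in Banach spaces
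of density above the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large a Banach space has to be in order to contain an infinite, or
an uncountable, equilateral set. Terenzi deduced from the Erd\H{o}s--Rado
theorem that density greater than $2^{\cC}$ guarantees an uncountable one, and
Koszmider and Wark asked what happens for densities in $(\cC,2^{\cC}]$. We prove
in ZFC that Terenzi's bound is optimal: the spaces $\ell_p(2^{\cC})$
($1\leq p<\infty$) and $c_0(2^{\cC})$ have equivalent norms, arbitrarily close
to the usual ones, without uncountable equilateral sets. For infinite sets the
answer is the opposite, at least among strictly convex spaces: each such space
of density greater than $\cC$ contains an infinite equilateral set, and this
bound is optimal as well.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Equilateral sets are among the simplest regular configurations one can look for
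in a metric space. If every pair of points is painted with its distance, they
are exactly the monochromatic sets. Only $\cC=2^{\aleph_0}$ colors are
available, so the Erd\H{o}s--Rado theorem produces an uncountable equilateral
set in every metric space with more than $2^{\cC}$ points. For Banach spaces
this was observed by Terenzi \cite{ter}. In the other direction, Koszmider and
Wark \cite{k-w} found a strictly convex Banach space of density $\cC$ which has
no infinite equilateral set. They asked whether any Banach space of density in
the interval $(\cC,2^{\cC}]$ can fail to contain infinite, or uncountable,
equilateral sets. As far as we know, neither half of the question has been
decided for any density in this interval, even consistently.

Our starting point is the work of Niemiec \cite{nie} on absolutely homogeneous
structures. There a metric space is treated as a full graph with edge-coloring
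and is studied through the isomorphism types of its finite subgraphs. A bound on
monochromatic sets becomes, by the Erd\H{o}s--Rado theorem, a bound on the size
of the space \cite[Section~3]{nie}. This bound is attained by products of
two-vertex graphs taken along a well-order \cite[Section~4]{nie}. We carry this
scheme over to Banach spaces. The difficulty is that coloring a basis is not
enough. The space contains all linear combinations of the basic vectors and
their limits, and the coefficients can be tuned so as to compensate for the
colors.

Our first main result (Theorem~\ref{thm:main}) settles the uncountable half of
the question, in ZFC and for the whole interval. Each of the spaces
$\ell_p(2^{\cC})$, $1\leq p<\infty$, and $c_0(2^{\cC})$ has an equivalent norm
with no uncountable equilateral set. This includes the renormings of
$\ell_1(\mM)$, which are singled out in \cite{k-w}, and the Hilbert space of
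density $2^{\cC}$. The norm assigns to a finite set of coordinates a weight
that depends only on its isomorphism type in a product of \emph{directed}
two-vertex graphs. Directed edges make the two iterated limits of distances
differ on every nonseparable set (Theorem~\ref{thm:unstable}). In $\ell_p$ these
limits always agree, so no compensation is possible.

Our second main result (Theorem~\ref{thm:flat}) shows that infinite equilateral
sets behave differently. If a Banach space of density greater than $\cC$ has
none, then its unit sphere contains flat pieces of infinite dimension. In
particular, every strictly convex Banach space of density greater than $\cC$
contains an infinite equilateral set, and so does every renorming of
$\ell_1(\mM)$, $\mM>\cC$, of the form used in \cite{k-w}
(Corollary~\ref{cor:convex}). Thus for strictly convex spaces both thresholds
are determined exactly (Corollary~\ref{cor:thresholds}). We do not decide the
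infinite half of the question for arbitrary Banach spaces.

Section~\ref{sec:known} reviews the earlier results. In
Section~\ref{sec:norms} we construct the norms without uncountable equilateral
sets. Section~\ref{sec:infinite}, whose main theorem does not depend on that
construction, deals with infinite equilateral sets. Open problems are collected
in Section~\ref{sec:fin}.

\subsection{Notation and terminology}
We work in ZFC, all Banach spaces are real, and $\NNN=\{0,1,2,\ldots\}$. A set
is \emph{equilateral} if all distances between its distinct points are equal.
We write $\lin A$ for the linear span of $A$ and $\DDD$ for the Cantor set.

An ultrafilter on $\omega_1$ is \emph{uniform} if all its members are
uncountable. For uniform ultrafilters $\UU,\VV$ and a function $f$ with values
in a compact Hausdorff space we put
\[\lim_{\UU,\VV}f(\alpha,\beta)\df
\lim_{\alpha\to\UU}\ \lim_{\beta\to\VV}f(\alpha,\beta).\]
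Only the values of $f$ at pairs $\alpha<\beta$ matter here. We shall use the
elementary fact that a countable-to-one function from an uncountable subset of
$\omega_1$ into a well-ordered set is strictly increasing on an uncountable set.

The classical theorems we rely on are gathered below. For the first and the
third see \cite[Chapter~9]{jec}; the other two are from \cite{e-r} and
\cite{neu}.

\begin{Thm}\label{thm:tools}
\mbox{}
\begin{itemize}
\item \textup{(Ramsey; Erd\H{o}s--Rado)} A function on the two-point subsets of
 an infinite set, with finitely many values, is constant on the pairs from some
 infinite set. A real function on the two-point subsets of a set of size greater
 than $2^{\cC}$ is constant on the pairs from some uncountable set.
\item \textup{(Canonical Ramsey theorem)} For every function $f(m,n)$ defined
 for $m<n$ in $\NNN$ there is an infinite set on whose pairs $f$ is constant, or
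 a one-to-one function of $m$, or a one-to-one function of $n$, or one-to-one.
\item \textup{($\Delta$-system lemma)} For every uncountable indexed family of
 finite sets there are an uncountable subfamily and a set $R$, called the root,
 such that any two members of the subfamily with distinct indices intersect
 in $R$.
\item \textup{(von Neumann)} Some subset of $\RRR$ homeomorphic to $\DDD$ is
 algebraically independent over $\QQQ$.
\end{itemize}
\end{Thm}

\section{Equilateral sets in Banach spaces}\label{sec:known}

Every infinite-dimensional Banach space contains arbitrarily large finite
equilateral sets (Brass \cite{bra}, Dekster \cite{dek}). For larger sets the
following results are the closest to ours.
\begin{itemize}
\item Infinite equilateral sets exist in all spaces containing $c_0$
 (Mercourakis and Vassiliadis \cite{m-v}) and in all infinite-dimensional
 uniformly smooth spaces (Freeman, Odell, Sari and Schlumprecht \cite{foss}).
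 Terenzi \cite{ter} found a renorming of $\ell_1$ without them.
\item A nonseparable space with no uncountable equilateral set was first
 obtained consistently by Koszmider \cite{ko1}. Examples in ZFC, of density
 $\cC$, were given by Koszmider \cite{ko2} and by Koszmider and Wark \cite{k-w}.
\item Koszmider and Ryduchowski \cite{k-r} obtained such a renorming of
 $\ell_2(\omega_1)$ from a nonmeager set of reals of size $\aleph_1$.
 Borodulin-Nadzieja, Marsy and Ryduchowski \cite{bmr} obtained an example from a
 Suslin tree. Both norms are defined by suprema over finite sets selected by a
 coloring, a method that goes back to Shelah and Stepr\=ans \cite{s-s}.
\end{itemize}
Our norm in Section~\ref{sec:norms} is a weighted relative of these. The weights
matter: by \cite{bmr}, under $\mathrm{MA}(\omega_1)$ every nonseparable
combinatorial Banach space, that is, one with an unweighted norm
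$\sup_{F\in\mathcal{F}}\sum_{\gamma\in F}|x(\gamma)|$, has an uncountable
equilateral set.

The next theorem is quoted only to show that our bounds are sharp.

\begin{Thm}[Koszmider and Wark \cite{k-w}]\label{thm:kw}
There is a compact injective operator $T\dd\ell_1([0,1])\to\ell_2$. For any such
$T$ the norm $\|x\|_1+\|Tx\|_2$ on $\ell_1([0,1])$ is strictly convex and admits
no infinite equilateral set.
\end{Thm}

The question raised at the end of the introduction of \cite{k-w} is this.

\begin{Prb}\label{prb:kw}
Are there, at least consistently, Banach spaces (in particular, renormings of
$\ell_1(\mM)$) with density in $(\cC,2^{\cC}]$ that have no uncountable
equilateral set, or no infinite one?
\end{Prb}

\section{Norms induced by edge-colorings}\label{sec:norms}

\subsection{The colored graph}

\begin{Def}\label{def:graph}
Let $\Gamma$ be the set of all functions from the initial ordinal $\cC$ into
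$\{0,1\}$, so that $\card(\Gamma)=2^{\cC}$. Fix a well-order $\prec$ on $\Gamma$
and a one-to-one map $\iota\dd\cC\times\{0,1\}\to\DDD$. For distinct
$\gamma,\gamma'\in\Gamma$ let $d=d(\gamma,\gamma')$ be the first coordinate at
which they differ, and paint the directed edge from $\gamma$ to $\gamma'$ with
the color
\[\kappa(\gamma,\gamma')\df\iota(d,\gamma(d)).\]
The \emph{type} of a set $F=\{\gamma_1\prec\ldots\prec\gamma_n\}\subset\Gamma$
is
\[\tp(F)\df(\kappa(\gamma_i,\gamma_j))_{i<j}\in\DDD_n\df\DDD^{n(n-1)/2}.\]
\end{Def}

Coloring by the first difference is the classical way of showing that the
Erd\H{o}s--Rado theorem is sharp. In the language of
\cite[Sections 4 and 7]{nie}, $(\Gamma,\kappa)$ is the product of $\cC$ directed
two-vertex graphs, in each of which the two edges have different colors. We need
one property of this graph.

\begin{Lem}\label{lem:comb}
Let $(\gamma_\alpha)_{\alpha<\omega_1}$ be a strictly $\prec$-increasing
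sequence in $\Gamma$. There are uncountable sets $A_0,A_1,\ldots\subset\omega_1$
such that, for any uniform ultrafilters $\UU_m\ni A_m$, the points
\[e(m,n)\df\lim_{\UU_m,\UU_n}\kappa(\gamma_\alpha,\gamma_\beta)\in\DDD
\qquad(m\neq n)\]
satisfy:
\begin{enumerate}[\upshape(e1)]
\item $e(m,n)\neq e(n,m)$;
\item $e(m,n)\neq e(m',n')$ whenever $m<n$, $m'<n'$ and $m\neq m'$.
\end{enumerate}
\end{Lem}
\begin{proof}
Say that $A\subset\omega_1$ \emph{splits} if it has disjoint uncountable subsets
$A'$ and $A''$ such that $d(\gamma_\alpha,\gamma_\beta)$ takes one value $d$ for
all $\alpha\in A'$ and $\beta\in A''$. In that case the $\gamma_\alpha$ with
$\alpha\in A'$ take a common value $b$ at $d$. The $\gamma_\beta$ with
$\beta\in A''$ take the value $1-b$ at $d$ and agree with one another on
$[0,d]$.

Suppose first that every uncountable set splits. Split $\omega_1$ into $A_0$ and
$B_0$, then $B_0$ into $A_1$ and $B_1$, and so on. The corresponding coordinates
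satisfy $d_0<d_1<\ldots$, and there are $b_m\in\{0,1\}$ such that for $m<n$
\[e(m,n)=\iota(d_m,b_m),\qquad e(n,m)=\iota(d_m,1-b_m).\]
This gives (e1) and (e2).

Now let $A$ be an uncountable set that does not split. Call a $0$-$1$ sequence
of length at most $\cC$ \emph{heavy} if it is an initial part of $\gamma_\alpha$
for uncountably many $\alpha\in A$. Two incomparable heavy sequences would split
$A$. So the union $\sigma$ of all heavy sequences is a sequence. It is not
heavy, since otherwise its length would be less than $\cC$ and one of its two
one-term extensions would be heavy too.

Hence, for all but countably many $\alpha\in A$, there is a first coordinate
$d_\alpha$ at which $\gamma_\alpha$ differs from $\sigma$. All $\gamma_\alpha$
with a given $d_\alpha$ extend one sequence, which is incomparable with $\sigma$
and so is not heavy. Thus $\alpha\mapsto d_\alpha$ is countable-to-one, and it
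is strictly increasing on an uncountable set $B\subset A$. For $\alpha<\beta$ in
$B$ we get
\[\kappa(\gamma_\alpha,\gamma_\beta)=p_\alpha\df
\iota(d_\alpha,\gamma_\alpha(d_\alpha)).\]
The points $p_\alpha$ are distinct, so they have infinitely many condensation
points in $\DDD$. Choose pairwise disjoint closed sets
$C_0,C_1,\ldots\subset\DDD$, each containing uncountably many $p_\alpha$, and
put $A_m\df\{\alpha\in B\dd\ p_\alpha\in C_m\}$. Then $e(m,n)\in C_m$ for all
$n\neq m$, and both claims follow.
\end{proof}

\subsection{The norm}
For $n\geq1$ let $J_n$ be the open interval with center $n+1-2^{-n}$ and radius
$2^{-n-5}$. These intervals are pairwise disjoint. Take the set from von
Neumann's theorem, choose in it pairwise disjoint copies of $\DDD$ of
sufficiently small diameters, and translate them by rational numbers. We obtain
copies $P_n\subset J_n$ of $\DDD$ such that
\begin{equation}\label{eqn:indep}
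\bigcup_{n\geq1}P_n\ \textup{ is algebraically independent over }\QQQ.
\end{equation}
Fix continuous one-to-one maps $w_n\dd\DDD_n\to P_n$.

\begin{Def}\label{def:norm}
The \emph{weight} of an $n$-point set $F\subset\Gamma$ is
$w(F)\df w_n(\tp(F))$, and $w(\varnothing)\df0$. For $x\in c_0(\Gamma)$ put
\[S_F(x)\df\sum_{\gamma\in F}|x(\gamma)|,\qquad
\tn{x}\df\sup_F\frac{S_F(x)}{w(F)},\]
where $F$ runs over the finite non-empty subsets of $\Gamma$. A set $F$ at which
the supremum is attained is called \emph{optimal} for $x$.
\end{Def}

The centers of the intervals $J_n$ form a strictly concave sequence. As a result
the optimal sets are level sets of $|x|$, whatever the colors are.

\begin{Pro}\label{pro:optimal}
\begin{enumerate}[\upshape(A)]
\item $\tn{\cdot}$ is a norm and
 $\frac12\|x\|_\infty\leq\tn{x}\leq\|x\|_\infty$.
\item Every $x\neq0$ has an optimal set.
\item If $F$ is an optimal $n$-point set for $x\neq0$, $\gamma\in F$ and
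 $\gamma'\notin F$, then
 \[|x(\gamma)|>\tn{x}\qquad\textup{and}\qquad
 |x(\gamma)|-|x(\gamma')|\geq2^{-n-2}\tn{x}.\]
\end{enumerate}
\end{Pro}
\begin{proof}
If $F$ has $n$ points and $\gamma\in F$, the choice of the intervals gives
\begin{equation}\label{eqn:incr}
1+\tfrac{29}{32}\,2^{-n}<w(F)-w(F\setminus\{\gamma\})<1+\tfrac{35}{32}\,2^{-n}.
\end{equation}
In particular $w(F)>n$, and singletons have weight less than $2$. This proves
(A), and shows that $\tn{x}>\frac12\|x\|_\infty$ for $x\neq0$.

For (B) it suffices to consider sets $F$ with
$q\df S_F(x)/w(F)\geq\frac12\|x\|_\infty$. Suppose such an $F$ contains a point
$\gamma$ with $|x(\gamma)|<\frac12\|x\|_\infty$. Then $F\neq\{\gamma\}$, and by
\eqref{eqn:incr}
\[S_{F\setminus\{\gamma\}}(x)\geq q\,(w(F)-1)\geq q\,w(F\setminus\{\gamma\}).\]
So the supremum may be taken over the subsets of the finite set
$\{\gamma\dd\ |x(\gamma)|\geq\frac12\|x\|_\infty\}$.

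For (C) write $\lambda=\tn{x}$. We have $S_G(x)\leq\lambda w(G)$ for all finite
$G$, with equality for $G=F$. Taking $G=F\setminus\{\gamma\}$ and
$G=F\cup\{\gamma'\}$ and using \eqref{eqn:incr}, we obtain
\[|x(\gamma)|>\lambda\bigl(1+\tfrac{58}{64}\,2^{-n}\bigr),\qquad
|x(\gamma')|<\lambda\bigl(1+\tfrac{35}{64}\,2^{-n}\bigr).\qedhere\]
\end{proof}

\subsection{Iterated limits}
Krivine and Maurey \cite{k-m} call a norm stable if the two iterated limits of
distances along bounded families always agree. The norm $\tn{\cdot}$ is far from
this: it is stable on no nonseparable set.

\begin{Thm}\label{thm:unstable}
Let $(x_\alpha)_{\alpha<\omega_1}$ be a bounded family in $c_0(\Gamma)$ with
$\|x_\alpha-x_\beta\|_\infty\geq1$ for $\alpha\neq\beta$. There are uniform
ultrafilters $\UU$ and $\VV$ on $\omega_1$ such that the pointwise limits of
$x_\alpha$ along $\UU$ and along $\VV$ belong to $c_0(\Gamma)$ and
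\[\lim_{\UU,\VV}\tn{x_\alpha-x_\beta}\neq\lim_{\VV,\UU}\tn{x_\alpha-x_\beta}.\]
\end{Thm}

Two lemmas precede the proof. The first reduces the distances to finitely many
quotients. The second shows that a tie between two of these quotients cannot
restore the symmetry.

\begin{Lem}\label{lem:refine}
Let $(x_\alpha)$ be as in Theorem~\ref{thm:unstable}. After passing to an
uncountable subfamily and reindexing it by $\omega_1$, one can find $K\geq1$ and
pairwise distinct points $\gamma_\alpha^i\in\Gamma$ \textup{(}$\alpha<\omega_1$,
$1\leq i\leq K$\textup{)} with $|x_\alpha(\gamma_\alpha^i)|\geq\frac18$ such
that the sets
\[F_k(\alpha,\beta)\df\{\gamma_\alpha^1,\ldots,\gamma_\alpha^k,
\gamma_\beta^1,\ldots,\gamma_\beta^k\}\qquad(\alpha<\beta,\ 1\leq k\leq K)\]
have the following properties:
\begin{enumerate}[\upshape(r1)]
\item one of $F_1(\alpha,\beta),\ldots,F_K(\alpha,\beta)$ is optimal for
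 $x_\alpha-x_\beta$;
\item $\gamma_\alpha^1\prec\gamma_\beta^1$, and the positions of these two
 points in the increasing enumeration of $F_k(\alpha,\beta)$ depend only on $k$.
\end{enumerate}
\end{Lem}
\begin{proof}
We pass to uncountable subfamilies several times without changing the notation.
We may assume that the finite sets $\{\gamma\dd\ |x_\alpha(\gamma)|\geq\frac18\}$
form a $\Delta$-system with root $R$, that their parts $T_\alpha$ outside $R$
all have the same size $K$, and that $|x_\alpha-x_\beta|<\frac14$ on $R$. Then
\begin{equation}\label{eqn:off}
|x_\alpha-x_\beta|<\tfrac14\quad\textup{outside }T_\alpha\cup T_\beta,
\end{equation}
and so $K\geq1$. List $T_\alpha$ as $\gamma_\alpha^1,\ldots,\gamma_\alpha^K$ in
such a way that $|x_\alpha(\gamma_\alpha^i)|$ does not increase with $i$.

Put $\delta\df2^{-2K-5}$. We may assume that, for each $i$, any two of the
numbers $|x_\alpha(\gamma_\alpha^i)|$ differ by less than $\delta$. We may also
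assume that the sets $\{\gamma\dd\ |x_\alpha(\gamma)|\geq\delta\}$ form a
$\Delta$-system, and we discard the finitely many $\alpha$ for which $T_\alpha$
meets its root. Then $|x_\beta|<\delta$ on $T_\alpha$ for $\beta\neq\alpha$.
Consequently, for $x=x_\alpha-x_\beta$,
\begin{equation}\label{eqn:mono}
|x(\gamma_\xi^i)|>|x(\gamma_\zeta^j)|-3\delta\qquad
(i\leq j,\ \xi,\zeta\in\{\alpha,\beta\}).
\end{equation}
Let $F$ be optimal for $x$. Since $\tn{x}\geq\frac12$,
Proposition~\ref{pro:optimal} and \eqref{eqn:off} show that
$F\subset T_\alpha\cup T_\beta$. So $F$ has at most $2K$ points, and the values
of $|x|$ on $F$ exceed those outside $F$ by at least $2^{-2K-3}=4\delta$. By
\eqref{eqn:mono}, if $\gamma_\zeta^j\in F$, then $\gamma_\xi^i\in F$ for all
$i\leq j$ and $\xi\in\{\alpha,\beta\}$. This is (r1).

For (r2) identify $(\Gamma,\prec)$ with an ordinal. We may assume that the order
of $\gamma_\alpha^1,\ldots,\gamma_\alpha^K$ among themselves does not depend on
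$\alpha$, and that each sequence $(\gamma_\alpha^i)_\alpha$ is strictly
increasing. Its supremum $\sigma_i$ then has cofinality $\omega_1$. Discarding
countably many $\alpha$, we get $\gamma_\alpha^j\succ\sigma_i$ whenever
$\sigma_i\prec\sigma_j$. A recursive choice of an uncountable subfamily gives
$\gamma_\alpha^i\prec\gamma_\beta^j$ whenever $\sigma_i=\sigma_j$ and
$\alpha<\beta$. Now the relative order of the $2K$ points of
$F_K(\alpha,\beta)$ is the same for all $\alpha<\beta$.
\end{proof}

\begin{Lem}\label{lem:arith}
Let $P'$ and $P''$ be disjoint sets of positive reals whose union is
algebraically independent over $\QQQ$. For $m<n$ in $\NNN$ let $f(m,n)\in P'$
and $g(m,n)\in P''$, and assume that $f(m,n)\neq f(m',n')$ whenever $m\neq m'$.
Then there are no sequences $(a_n)$, $(b_n)$ of positive reals such that
\begin{equation}\label{eqn:tie}
\frac{a_m+a_n}{f(m,n)}=\frac{b_m+b_n}{g(m,n)}\qquad\textup{for all }m<n.
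\end{equation}
\end{Lem}
\begin{proof}
Suppose there are. Passing to a subsequence, we may assume that both $f$ and $g$
have one of the forms listed in the canonical Ramsey theorem.

If $f$ were one-to-one, the fifteen numbers $f(m,n)$ with $m<n<6$ would be
algebraically independent over the field $\QQQ(P'')$. But by \eqref{eqn:tie}
they lie in the extension of that field generated by the twelve numbers
$a_n,b_n$ ($n<6$). For the same reason $g$ is not one-to-one. Therefore
$f(m,n)=f_m$ with pairwise distinct $f_m\in P'$, and there are $g_n\in P''$ such
that either $g(m,n)=g_m$ for all $m<n$, or $g(m,n)=g_n$ for all $m<n$. Extend
$g$ to all of $\NNN\times\NNN$ by the same formula, and put
\[E(m,n)\df(a_m+a_n)\,g(m,n)-(b_m+b_n)f_m.\]
For fixed $m$ this is a linear functional of the vector
$v_n\df(1,a_n,b_n,g_n,a_ng_n)\in\RRR^5$, and it vanishes for $n>m$. The spaces
$\lin\{v_n\dd\ n\geq N\}$ decrease with $N$, so they coincide from some $N_0$
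on. Hence $E(m,n)=0$ for all $m$ and all $n\geq N_0$. For distinct
$m,n\geq N_0$ we conclude that
\[\frac{f_m}{g(m,n)}=\frac{a_m+a_n}{b_m+b_n}=\frac{f_n}{g(n,m)}.\]
Thus $f_m/f_n\in\QQQ(P'')$, contrary to algebraic independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
We may assume that the family is as in Lemma~\ref{lem:refine}. Apply
Lemma~\ref{lem:comb} to $(\gamma_\alpha^1)_{\alpha<\omega_1}$ to get the sets
$A_m$. For each $m$ choose uncountable sets
$A_m\supset A_m^1\supset A_m^2\supset\ldots$ such that the sets
$\{\gamma\dd\ |x_\alpha(\gamma)|\geq1/j\}$, $\alpha\in A_m^j$, form a
$\Delta$-system. Let $\UU_m$ be a uniform ultrafilter containing all the
$A_m^j$, and let $r_m$ be the pointwise limit of $x_\alpha$ along $\UU_m$.
Outside the root of the $j$-th $\Delta$-system we have $|r_m|\leq1/j$. So
$r_m\in c_0(\Gamma)$.

Put
\begin{align*}
L(m,n)&\df\lim_{\UU_m,\UU_n}\tn{x_\alpha-x_\beta},\\
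s_k(m)&\df\lim_{\alpha\to\UU_m}\sum_{i=1}^k|x_\alpha(\gamma_\alpha^i)|>0,\\
\tau_k(m,n)&\df\lim_{\UU_m,\UU_n}\tp(F_k(\alpha,\beta))\in\DDD_{2k}.
\end{align*}
The points $\gamma_\alpha^i$ are distinct, and $x_\alpha$ and $r_n$ have
countable supports. Therefore
\[\lim_{\UU_m,\UU_n}x_\alpha(\gamma_\beta^i)=0,\qquad
\lim_{\UU_m,\UU_n}x_\beta(\gamma_\alpha^i)=
\lim_{\alpha\to\UU_m}r_n(\gamma_\alpha^i)=0.\]
By (r1) and the continuity of the maps $w_{2k}$,
\begin{equation}\label{eqn:L}
L(m,n)=\max_{1\leq k\leq K}\frac{s_k(m)+s_k(n)}{w_{2k}(\tau_k(m,n))}.
\end{equation}
By (r2), one coordinate of $\tau_k(m,n)$, which depends only on $k$, equals the
point $e(m,n)$ of Lemma~\ref{lem:comb}. Since $w_{2k}$ is one-to-one, the number
$w_{2k}(\tau_k(m,n))$ determines $e(m,n)$.

Suppose that $L(m,n)=L(n,m)$ for all $m\neq n$. By Ramsey's theorem there are
$k$, $l$ and an infinite subset of $\NNN$ such that, for $m<n$ in this subset,
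the maximum in \eqref{eqn:L} is attained at $k$ for $L(m,n)$ and at $l$ for
$L(n,m)$. For these pairs
\[\frac{s_k(m)+s_k(n)}{w_{2k}(\tau_k(m,n))}=
\frac{s_l(m)+s_l(n)}{w_{2l}(\tau_l(n,m))}.\]
If $k=l$, then $e(m,n)=e(n,m)$, contrary to (e1). If $k\neq l$, we contradict
Lemma~\ref{lem:arith} with $P'=P_{2k}$ and $P''=P_{2l}$; its hypotheses hold by
\eqref{eqn:indep} and (e2). So $L(m,n)\neq L(n,m)$ for some $m\neq n$, and we
take $\UU=\UU_m$, $\VV=\UU_n$.
\end{proof}

\subsection{Spaces without uncountable equilateral sets}

\begin{Thm}\label{thm:main}
Let $\mM\leq2^{\cC}$ be an infinite cardinal, let $X$ be $c_0(\mM)$ or
$\ell_p(\mM)$ with $1\leq p<\infty$, and let $\epsi>0$. There is a norm $N$ on
$X$ such that $\|x\|_X\leq N(x)\leq(1+\epsi)\|x\|_X$ and $(X,N)$ contains no
uncountable equilateral set. This norm is strictly convex for $p=1$ and
uniformly convex for $1<p<\infty$.
\end{Thm}
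\begin{proof}
All the claims pass to closed subspaces, so let $X$ be $c_0(\Gamma)$ or
$\ell_p(\Gamma)$. Put $N_0\df\|\cdot\|_1+\frac{\epsi}{2}\|\cdot\|_2$ if $p=1$,
and $N_0\df\|\cdot\|_X$ otherwise. Define
\[N(x)\df N_0(x)+\tfrac{\epsi}{2}\tn{x}.\]
The estimates for $N$ follow from Proposition~\ref{pro:optimal}. For $p=1$ the
norm $N$ has a strictly convex summand, so it is strictly convex. Let
$1<p<\infty$, $N(x_n)=N(y_n)=1$ and $N(x_n+y_n)\to2$. Then
$\|x_n\|_p+\|y_n\|_p-\|x_n+y_n\|_p\to0$, whence
$x_n/\|x_n\|_p-y_n/\|y_n\|_p\to0$ by the uniform convexity of $\ell_p$. Applying
$N$ gives $\|x_n\|_p-\|y_n\|_p\to0$, and so $x_n-y_n\to0$. Thus $N$ is uniformly
convex.

Suppose $(X,N)$ contains an uncountable equilateral set. This set is bounded. It
is not separable in the supremum norm, for otherwise all its elements would be
supported on one countable set and it would be separable in $X$. So, after
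rescaling, it contains a family $(x_\alpha)_{\alpha<\omega_1}$ as in
Theorem~\ref{thm:unstable}. Take $\UU$ and $\VV$ from that theorem, with
pointwise limits $r_\UU$ and $r_\VV$. These limits belong to $X$ (for $\ell_p$
by boundedness).

It remains to use the stability of the classical norms (cf.\ \cite{k-m}). If the
family is bounded in $\ell_q(\Gamma)$ and $y\in\ell_q(\Gamma)$, then
approximating $y-r_\VV$ by finitely supported vectors gives
\[\lim_{\beta\to\VV}\|y-x_\beta\|_q^q=\|y-r_\VV\|_q^q+B_\VV,\qquad
\textup{where }B_\VV\df\lim_{\beta\to\VV}\|x_\beta-r_\VV\|_q^q.\]
The same holds for $\UU$, and hence
\[\lim_{\UU,\VV}\|x_\alpha-x_\beta\|_q^q=\|r_\UU-r_\VV\|_q^q+B_\UU+B_\VV.\]
This is symmetric in $\UU$ and $\VV$. In $c_0(\Gamma)$ the same computation
works with maxima in place of sums of $q$-th powers. So in every case the two
iterated limits of $N_0(x_\alpha-x_\beta)$ agree. Those of $N(x_\alpha-x_\beta)$
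agree because the family is equilateral. Then so do those of
$\tn{x_\alpha-x_\beta}$, contrary to the choice of $\UU$ and $\VV$.
\end{proof}

\section{Infinite equilateral sets}\label{sec:infinite}

In this section we prove the following result.

\begin{Thm}\label{thm:flat}
Let $X$ be a Banach space of density greater than $\cC$ which contains no
infinite equilateral set. For every separable closed linear subspace $H$ of $X$
there are a vector $u\neq0$, a closed subspace $H_0$ of finite codimension in
$H$ and a number $\eta>0$ such that
\[\|u+h\|=\|u\|\qquad\textup{for all }h\in H_0\textup{ with }\|h\|\leq\eta.\]
\end{Thm}

The proof combines the usual argument for the Erd\H{o}s--Rado theorem with
dimension theory. The former yields a sequence in which the distance between two
terms depends only on the earlier one and stays below its limit. The latter lets
us raise all these distances to the limit by adding vectors from $H$. Topological
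corrections of almost equilateral sets, based on Brouwer's theorem, were used
before in \cite{bra,dek,m-v}.

\begin{Lem}\label{lem:seq}
For $X$ and $H$ as in Theorem~\ref{thm:flat} there are $z,u,x_0,x_1,\ldots\in X$
such that for all $h\in H$:
\begin{enumerate}[\upshape(s1)]
\item $\|x_n-x_m+h\|=\|z-x_m+h\|$ whenever $m<n$;
\item $\|z-x_n\|<\|u\|$ for all $n$;
\item $\|z-x_n+h\|\to\|u+h\|$ as $n\to\infty$.
\end{enumerate}
\end{Lem}
\begin{proof}
We build an increasing chain $(Y_\xi)_{\xi<\omega_1}$ of linear subspaces of
$X$, each of size at most $\cC$. Start from $Y_0=H$ and take unions at limit
steps. Given $Y_\xi$, consider all pairs consisting of a countable set
$S\subset Y_\xi$ and a function on $S$ of the form $s\mapsto\|x-s\|$ with
$x\in X$. There are at most $\cC$ such pairs. Choose one $x$ for each of them,
and let $Y_{\xi+1}$ be spanned by $Y_\xi$ and the chosen points. The union $Y$
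of the chain has size at most $\cC$, so there is $z\in X\setminus Y$.

Every countable subset of $Y$ lies in some $Y_\xi$. By continuity, for each
separable $A\subset Y$ some point of $Y$ has the same distances to all points of
$A$ as $z$ has. Thus we can choose recursively $z_\beta\in Y$
($\beta<\omega_1$) such that
\begin{equation}\label{eqn:end}
\|z_\beta-z_\alpha+h\|=\rho_\alpha(h)\df\|z-z_\alpha+h\|\qquad
(\alpha<\beta,\ h\in H).
\end{equation}
The numbers $\rho_\alpha(0)$ are positive. Each value is taken for only finitely
many $\alpha$, since by \eqref{eqn:end} the corresponding points $z_\alpha$ form
an equilateral set.

The functions $\rho_\alpha$ are $1$-Lipschitz and $H$ is separable. So the
topology of pointwise convergence on $\{\rho_\alpha\dd\ \alpha<\omega_1\}$ has a
countable base. Call $\alpha$ \emph{minimal} if, for some basic set $O$
containing $\rho_\alpha$, the number $\rho_\alpha(0)$ is the least value at $0$
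of a member of $O$. Each $O$ accounts for finitely many minimal indices, so some
$\alpha$ is not minimal. Then there are indices $\alpha_n$ with
$\rho_{\alpha_n}\to\rho_\alpha$ pointwise and
$\rho_{\alpha_n}(0)<\rho_\alpha(0)$. No index occurs infinitely often among
them, so we may assume that $\alpha_0<\alpha_1<\ldots$ Put
$x_n\df z_{\alpha_n}$ and $u\df z-z_\alpha$.
\end{proof}

We recall a standard notion (see \cite[Chapter~6]{eng}), in a form that suits
our purpose.

\begin{Def}\label{def:sid}
A compact metric space $K$ is \emph{strongly infinite-dimensional} (briefly:
\emph{s.i.d.}) if it has a sequence of pairs $(A_i,B_i)$, $i\in\NNN$, of
disjoint closed subsets with the following property. Any continuous functions
$g_i\dd K\to\RRR$ such that $g_i=-1$ on $A_i$ and $g_i=1$ on $B_i$ have a common
zero.
\end{Def}

An s.i.d.\ space is non-empty. The Hilbert cube $[-1,1]^{\NNN}$ is s.i.d.: take
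the pairs of opposite faces, apply the Poincar\'e--Miranda form of Brouwer's
theorem to finitely many $g_i$ at a time, and use compactness. The next lemma is
a variant of known facts on infinite-dimensional Cantor manifolds
(cf.\ \cite{skl}). We give a direct proof.

\begin{Lem}\label{lem:cut}
Let $K$ be s.i.d.\ and let $\Phi$ be a family of continuous real functions on
$K$. Assume that for any distinct $a,b\in K$ some $\phi\in\Phi$ satisfies
$\phi(a)\phi(b)<0$. Then the zero set of some member of $\Phi$ is s.i.d.
\end{Lem}
\begin{proof}
Suppose not, and let $(A_i,B_i)$ be as in Definition~\ref{def:sid}. The sets
$A_0$ and $B_0$ are non-empty, as otherwise $g_0$ could be a non-zero constant.
For $a\in A_0$ and $b\in B_0$ choose $\phi_{a,b}\in\Phi\cup(-\Phi)$ with
$\phi_{a,b}(a)<0<\phi_{a,b}(b)$. For fixed $a$, compactness shows that the
maximum $\psi_a$ of finitely many $\phi_{a,b}$ is positive on $B_0$, and
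$\psi_a(a)<0$. Likewise, the minimum $\psi$ of finitely many $\psi_a$ is
negative on $A_0$ and positive on $B_0$.

Truncating a large multiple of $\psi$, we get $g_0$ equal to $-1$ on $A_0$ and
to $1$ on $B_0$. Its zero set is covered by the zero sets $L_1,\ldots,L_s$ of
finitely many members of $\Phi$. Divide $\NNN\setminus\{0\}$ into infinite sets
$I_1,\ldots,I_s$. Since $L_j$ is not s.i.d., there are continuous functions
$g_i$ ($i\in I_j$) on $L_j$ without a common zero, equal to $-1$ on
$A_i\cap L_j$ and to $1$ on $B_i\cap L_j$. By the Tietze theorem they extend to
$K$ with the values $-1$ on $A_i$ and $1$ on $B_i$. The functions
$g_0,g_1,\ldots$ have no common zero in $K$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:cube}
Let $D$ be a non-empty closed bounded convex symmetric subset of a Banach space
$H$. One of the following conditions holds:
\begin{enumerate}[\upshape(i)]
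\item $\lin D$ is closed, has finite codimension in $H$, and $D$ is a
 neighborhood of $0$ in $\lin D$;
\item there is a set $Q\subset H$ homeomorphic to the Hilbert cube such that
 $h-h'\notin D$ for all distinct $h,h'\in Q$.
\end{enumerate}
\end{Lem}
\begin{proof}
Assume first that $H=\lin D\oplus V$ with $V$ finite-dimensional, and let $B$ be
the closed unit ball of $V$. The set $D+B$ is closed, convex, symmetric and
absorbing. By Baire's theorem it is a neighborhood of $0$ in $H$. Its
intersection with $\lin D$ equals $D$. So $D$ is a neighborhood of $0$ in
$\lin D$, and $\lin D$ is closed because $D$ is. This gives (i).

Now assume that $\lin D$ has infinite codimension. We construct $e_i\in H$ and
$f_i\in H^*$ ($i\in\NNN$) such that
\[f_i(e_j)=\delta_{ij},\qquad\|e_i\|\leq2^{-i},\qquad
|f_i|\leq2^{-i}\textup{ on }D.\]
Given these for indices less than $i$, put $C\df2^iD+\lin\{e_j\dd\ j<i\}$. This
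set is closed, convex and symmetric, and its span has infinite codimension.
Choose $e_i\in\bigcap_{j<i}\ker f_j$ outside $\lin C$ with $\|e_i\|\leq2^{-i}$.
The Hahn--Banach theorem gives $f_i$ with $f_i(e_i)=1$ and $|f_i|\leq1$ on $C$.
In particular $f_i(e_j)=0$ for $j<i$, and the recursion continues.

Let $\nu\dd\NNN\to\NNN$ take each value infinitely often. The map
$\Theta(t)\df\sum_it_{\nu(i)}e_i$ is continuous on $[-1,1]^{\NNN}$. For
$t\neq t'$ the numbers
\[f_i(\Theta(t)-\Theta(t'))=t_{\nu(i)}-t'_{\nu(i)}\]
do not tend to $0$, whereas $f_i\to0$ on $D$. Hence $\Theta$ is one-to-one and
its image $Q$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Take $z$, $u$ and $(x_n)$ from Lemma~\ref{lem:seq} and put $r\df\|u\|$. By (s2),
$r>0$. We apply Lemma~\ref{lem:cube} to
\[D\df\{h\in H\dd\ \|u+h\|\leq r\textup{ and }\|u-h\|\leq r\}.\]
By the triangle inequality $\|u+h\|=r$ for $h\in D$. So in case (i) the theorem
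holds with $H_0=\lin D$. We show that case (ii) produces an infinite equilateral
set.

We construct s.i.d.\ sets $Q=K_0\supset K_1\supset\ldots$, points $h_m\in K_m$
and indices $n_0<n_1<\ldots$ such that
\begin{equation}\label{eqn:K}
K_{m+1}=\{h\in K_m\dd\ \|z-x_{n_m}+h-h_m\|=r\}.
\end{equation}
Given $K_m$, let $\Phi$ consist of the functions
\[\phi_{n,b}(h)\df\|z-x_n+h-b\|-r\qquad(h\in K_m),\]
where $b\in K_m$ and $n$ exceeds all the indices chosen so far. Let $a,b\in K_m$
be distinct. Since $a-b\notin D$, after interchanging $a$ and $b$ if necessary
we have $\|u+a-b\|>r$. By (s3), $\phi_{n,b}(a)>0$ for large $n$, while
$\phi_{n,b}(b)<0$ by (s2). Lemma~\ref{lem:cut} now gives $n_m$ and $h_m$ for
which the set \eqref{eqn:K} is s.i.d.

Put $y_m\df x_{n_m}+h_m$. If $j<m$, then $h_m\in K_{j+1}$. So (s1) and
\eqref{eqn:K} yield
\[\|y_m-y_j\|=\|x_{n_m}-x_{n_j}+h_m-h_j\|=\|z-x_{n_j}+h_m-h_j\|=r.\]
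Thus $\{y_m\dd\ m\in\NNN\}$ is an infinite equilateral set, contrary to the
assumption on $X$.
\end{proof}

In part (C) below the set of equivalent norms carries the topology of uniform
convergence on the unit ball, in which it is a Baire space.

\begin{Cor}\label{cor:convex}
\begin{enumerate}[\upshape(A)]
\item Every strictly convex Banach space of density greater than $\cC$ contains
 an infinite equilateral set.
\item If $\mM>\cC$ and $q$ is any continuous seminorm on $\ell_1(\mM)$, then the
 norm $\|\cdot\|_1+q$ admits an infinite equilateral set.
\item On every Banach space of density greater than $\cC$, the equivalent norms
 that admit an infinite equilateral set form a residual set.
\end{enumerate}
\end{Cor}
\begin{proof}
In each case we exhibit a separable infinite-dimensional $H$ for which the
conclusion of Theorem~\ref{thm:flat} fails. In (A) any such $H$ will do.

In (B) take $H=\ell_1(\omega)$ and suppose $u$, $H_0$ and $\eta$ exist. If a sum
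of two convex functions is constant on a ball, both are affine there. So every
$h$ in the $\eta$-ball of $H_0$ satisfies $\|u+h\|_1+\|u-h\|_1=2\|u\|_1$, which
means that $|h|\leq|u|$ pointwise. The set $\{h\dd\ |h|\leq|u|\}$ is compact in
$\ell_1(\mM)$, while $H_0$ is infinite-dimensional. This is a contradiction.

For (C) we follow the category argument of Fabian, Zaj\'{\i}\v{c}ek and Zizler
\cite{fzz}. Fix $H$ and norm-one functionals $f_n$ on the whole space that
separate the points of $H$, and put $q(x)^2\df\sum_n2^{-n}f_n(x)^2$. Let $O_k$
consist of the equivalent norms $N$ for which there are $j>k$ and an equivalent
norm $N'$ with
\[\sup_{\|x\|\leq1}\bigl|N(x)^2-N'(x)^2-q(x)^2/j\bigr|<1/j^2.\]
Each $O_k$ is open and dense. Let $N\in\bigcap_kO_k$, let $u$ be any vector and
let $h\in H\setminus\{0\}$. For arbitrarily large $j$ we have
\[N(u+h)^2+N(u-h)^2-2N(u)^2\geq\frac{2q(h)^2}{j}-
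\frac{\|u+h\|^2+\|u-h\|^2+2\|u\|^2}{j^2}.\]
The right-hand side is positive for large $j$, so $N(u+h)$ and $N(u-h)$ cannot
both equal $N(u)$.
\end{proof}

We can now summarize our answer to Problem~\ref{prb:kw}.

\begin{Cor}\label{cor:thresholds}
Let $\mM$ be an infinite cardinal.
\begin{enumerate}[\upshape(A)]
\item Every Banach space of density $\mM$ contains an uncountable equilateral
 set if and only if $\mM>2^{\cC}$. The same equivalence holds for strictly
 convex spaces, for uniformly convex spaces and for renormings of $\ell_1(\mM)$.
\item Every strictly convex Banach space of density $\mM$ contains an infinite
 equilateral set if and only if $\mM>\cC$.
\end{enumerate}
\end{Cor}
\begin{proof}
In (A), sufficiency is Terenzi's application of the Erd\H{o}s--Rado theorem, and
necessity is Theorem~\ref{thm:main}. In (B), sufficiency is
Corollary~\ref{cor:convex}. For $\mM\leq\cC$ take a closed subspace of density
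$\mM$ of the space from Theorem~\ref{thm:kw}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:fin}

For $\mM>\cC$, the renormings of $\ell_p(\mM)$ in Theorem~\ref{thm:main} do
contain infinite equilateral sets, by Corollary~\ref{cor:convex}. So the two
halves of Problem~\ref{prb:kw} have different answers already for these spaces.
Theorem~\ref{thm:flat} by itself cannot finish the infinite half, because flat
pieces of the kind described there do occur, for instance in $c_0(\mM)$. The
first two problems below are what remains of the question of Koszmider and Wark.
\begin{enumerate}[(Prb1)]
\item Does every Banach space of density greater than $\cC$ contain an infinite
 equilateral set?
\item Is this true at least for all equivalent norms on $\ell_1(\cC^+)$?
\item Let $\mM>\cC$. The Erd\H{o}s--Rado theorem gives an equilateral set of
 size $\mM^+$ in every Banach space of density greater than $2^{\mM}$. Is this
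 bound optimal too? The map $\iota$ of Definition~\ref{def:graph} has no
 one-to-one counterpart in this situation.
\end{enumerate}

\end{document}
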